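\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\textbf{Metric Multi-Labeling Has\\ Approximation Threshold Three}}
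\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric multi-labeling gives each vertex of a graph a set of labels of bounded
size, trading the cost of these labels against the Hamming distances between
adjacent sets. Correlated rounding with exact marginals yields the best known
approximation ratio, $12$, whereas the best known hardness factor is $2$. We
close this gap. Pareto sampling with shared random numbers gives a
$3$-approximation, and a $2$-approximation when all vertices must receive the
same number of labels. The proof adapts the coordinate-derivative argument that
Aziz, Mackenzie, and Suzuki (2026) developed for Sampford apportionment. We then
show that neither ratio can be improved under the Unique Games Conjecture.
Unconditionally, the natural linear program has integrality gap exactly $3$.
\end{abstract}

\section{Introduction}
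\label{sec:introduction}

A classification problem often comes with two kinds of information: how well
each label fits each object, and which objects resemble one another. The metric
labeling problem of \citet{KT02} combines them in one objective and gives every
object one label. Many objects need several. A web page has several topics, and
an image has several tags. \citet{CDK+17} therefore introduced \emph{metric
multi-labeling}. Each object receives a set of labels of bounded size and pays
an assignment cost for it. Each pair of similar objects pays in proportion to
the number of labels on which their sets differ.

The natural linear program gives each object a vector $x\in[0,1]^n$ of
fractional labels. All these vectors must be rounded with common randomness, so
that close vectors produce close sets. The \emph{stretch} of a rounding is the
factor by which it can expand $\ell_1$ distances in expectation. With one label
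per object, stretch $2$ is achievable and optimal. A new difficulty appears when
the number of labels can vary.

\begin{example}
\label{ex:three}
Suppose that $m$ labels each have value $1/m$, and that the value of a new
label rises from $0$ to $\varepsilon$. Give each label an exponential clock
whose rate is its value. Select the label that rings first. Since the total
value is now $1+\varepsilon$, toss an independent coin and, with probability
$\varepsilon$, also select the label that rings second.

The new label wins with probability about $\varepsilon$. It then replaces the
old winner, which changes two labels. The coin adds a label with probability
$\varepsilon$, which changes one more. The expected number of changes is
$3\varepsilon+O(\varepsilon^2)$, although the fractional vector has moved by only
$\varepsilon$. The rule looks wasteful: it would be cheaper to enlarge the set
exactly when the new label arrives. We will see that, for large sets, no
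rounding can coordinate these two events.
\end{example}

With $n$ labels, \citet{CDK+17} obtained an $O(\log n)$-approximation.
\citet{NRS+26} improved the ratio to $O(\log k)$, where $k$ is the largest
permitted set size. \citet{AHM26} reduced constant stretch to a spectral
conjecture, which \citet{CC26} proved. The resulting approximation ratio is
$12$, or $6$ if all sets must have the same size. On the other side, the problem
inherits from uniform metric labeling a hardness factor of $2$ under the Unique
Games Conjecture \citep{MNRS08}. Its approximation threshold has remained open
between these bounds.

\subsection{Contributions}

We determine the threshold (Table~\ref{tab:results}). The algorithm solves the
linear program and applies Pareto sampling, a standard method of survey
statistics \citep{Rose97b}, to every fractional vector with the same random
numbers. It does not preserve marginals exactly. It does preserve every
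assignment cost within a factor of two, which is enough.

The analysis follows an idea of \citet{AMS26}. They extend Sampford's sampling
distribution off the hyperplane of feasible vectors and differentiate in one
coordinate. Only then do they use feasibility. A single covariance remains,
which they control by Newton's inequalities and a double count, and they
integrate the result along a segment. They obtain the \emph{sign} of a
derivative. We apply this plan to Pareto sampling and obtain a sharp bound on
the \emph{size} of a derivative: at a feasible vector, a label's inclusion
probability grows at rate at most one in its own coordinate. Since each entering
label displaces exactly one other, the stretch is $2$ at a fixed set size. One
dummy label handles variable sizes and raises the stretch to $3$.

We also prove a matching lower bound. The hard instance reveals labels one at a
time in random order, while the required set size slowly rises. A second-moment
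calculation shows that the arrival of a selected label is almost uncorrelated
with the growth of the selected set. The three changes in
Example~\ref{ex:three} must therefore be paid for separately. A dictatorship
test turns this instance into Unique Games hardness. The instance also raises
the lower bound for the correlated sampling problem of \citet{NRS+26} from $2$
to $3$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
set sizes & previous ratio & previous hardness & threshold proved here\\
\midrule
bounded, depending on the object & $12$ & $2$ & $3$\\
exactly $k$ for every object & $6$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\caption{Approximability of metric multi-labeling. The previous ratios follow
from \citep{AHM26,CC26}. Hardness assumes the Unique Games Conjecture.}
\label{tab:results}
\end{table}

\section{Related work}
\label{sec:related-work}

\paragraph{Metric labeling.}
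\citet{KT02} gave a $2$-approximation for the uniform metric, together with an
example showing that their analysis is tight. \citet{CDK+17} gave a tight
$2$-approximation for multi-labeling when the number of labels per object is
unrestricted. Our lower bound shows that size bounds make the problem strictly
harder.

\paragraph{Correlated sampling.}
The earlier algorithms for bounded sets
\citep{CDK+17,NRS+26,AHM26,CC26} select label $i$ with probability exactly
$x_i$. Their stretch is then an approximation ratio
\citep[Proposition~4.1]{NRS+26}. Bounding stretch through infinitesimal changes
is standard in this literature, and dummy coordinates are used by
\citet{AHM26}. Our rounding gives up exact marginals, so it does not improve
their upper bounds for that more demanding task.

\paragraph{Order sampling.}
Ros\'en introduced order sampling, with Pareto sampling as its main example
\citep{Rose97a,Rose97b}. Its inclusion probabilities are asymptotically correct
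\citep{Rose00}, and its distribution is close to Sampford's \citep{BTL06}. Reusing
the same random numbers is an established way to coordinate successive surveys.
We need a derivative bound with constant one at every feasible vector, which
the asymptotic results do not supply.

\paragraph{Randomized apportionment.}
\citet{CGST24} proved a monotonicity property of Sampford sampling
\citep{Samp67} and related monotonicity to Lipschitz continuity.
\citet{AMS26} proved their stronger conjecture on coalition thresholds. Both
papers compare the distributions at two inputs. Multi-labeling requires a joint
realization at all inputs.

\paragraph{Hardness from integrality gaps.}
\citet{MNRS08} converted gaps for the earthmover relaxation of \citet{CKNZ04}
into hardness under the Unique Games Conjecture \citep{Khot02}, and
\citet{EVW13} generalized the conversion. We use their test and include a proof,
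because we need it to preserve both the Hamming metric and the form of the
assignment costs. Recent preprints establish other consequences of the conjecture
unconditionally \citep{OAI26}. We do not use them. Our result is a reduction from
Unique Games, so any proof of the conjecture makes it unconditional.

\section{Preliminaries}
\label{sec:preliminaries}

Let $N=\{1,\ldots,n\}$ be the set of labels. We write $\one_S$ for the
indicator vector of $S$ and $S\sd S'$ for symmetric difference.

\subsection{From label sets to a linear program}

An instance consists of a graph $(V,E)$ on the objects, edge weights
$s_e\geq0$, integer bounds $0\leq a_v\leq b_v\leq n$, and cost vectors
$c_v\in\mathbb Q^n$. A set $S\subseteq N$ is \emph{feasible} for $v$ if
$a_v\leq|S|\leq b_v$. Costs may be negative, since a label may be worth having.
To keep the objective nonnegative, we measure them from $c_v^*$, the minimum of
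$c_v\cdot\one_S$ over the sets feasible for $v$.

\begin{definition}[Metric multi-labeling]
Choose a feasible set $S_v$ for every object $v$ so as to minimize
\begin{equation}
 \sum_{v\in V}\bigl(c_v\cdot\one_{S_v}-c_v^*\bigr)
 +\sum_{e=\{v,v'\}\in E}s_e\,|S_v\sd S_{v'}|.
 \label{eq:objective}
\end{equation}
The two sums are the \emph{assignment cost} and the \emph{separation cost}.
\end{definition}

The problem of \citet{CDK+17} caps the size of each set. Our algorithm also
allows arbitrary lower bounds $a_v$, while our factor-three hardness needs only
$a_v=1$ for all $v$, or $a_v=0$ for all $v$. The algorithmic guarantee remains
valid if $c_v^*$ is replaced by a smaller constant. In particular, it covers
nonnegative costs with nothing subtracted.

The convex hull of the indicator vectors of the sets feasible for $v$ is
$\mathcal P(a_v,b_v)$, where
\[
 \mathcal P(a,b)=\Bigl\{x\in[0,1]^n:\ a\leq\sum_{i\in N}x_i\leq b\Bigr\}.
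\]
The natural relaxation is the linear program
\begin{equation}
 \LP=\min_{x^v\in\mathcal P(a_v,b_v)}\
 \sum_{v\in V}\bigl(c_v\cdot x^v-c_v^*\bigr)
 +\sum_{e=\{v,v'\}\in E}s_e\,\|x^v-x^{v'}\|_1.
 \label{eq:lp}
\end{equation}

\subsection{Pareto sampling and fractional totals}

Add a dummy label $0$, and draw independent uniform variables
$U_0,\ldots,U_n\in(0,1)$. They are drawn once and used for every input.

\begin{definition}[Pareto sampling \citep{Rose97b}]
Let $N'\subseteq N\cup\{0\}$ and $x\in[0,1]^{N'}$. The \emph{ranking variable}
of $j\in N'$ is
\[
 Q_j=\frac{U_j}{1-U_j}\cdot\frac{1-x_j}{x_j}\in[0,\infty].
\]
The sample $\Par_k(x)$ consists of the $k$ labels with the smallest ranking
variables.
\end{definition}

We call $x$ \emph{$k$-feasible} if its coordinates sum to $k$. Such a vector has
at most $k$ coordinates equal to one and at least $k$ positive coordinates.
Almost surely, therefore, no tie occurs between the last selected label and the
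first rejected one. Labels with $x_j=1$ are always selected, and labels with
$x_j=0$ never are. The definition also makes sense for every
$x\in(0,1)^{N'}$, whatever its sum. This is the extension that we will
differentiate. For $x_j\in(0,1)$ and $z\geq0$,
\begin{equation}
 \Pr[Q_j\leq z]=\frac{x_jz}{D_j(z)},
 \qquad\text{where}\quad D_j(z)=1-x_j+x_jz.
 \label{eq:cdf}
\end{equation}

\begin{remark}[Why not use Sampford sampling itself?]
Sampford's rule has exact marginals, but its usual implementation restarts
whenever a label is drawn twice. Changing one coordinate can trigger a restart
and redraw the whole sample. In Pareto sampling, changing $x_i$ changes only
$Q_i$. The sample then stays the same or exchanges $i$ with one other label.
Stretch is thus governed by derivatives of inclusion probabilities.
\end{remark}

\begin{definition}[Pareto rounding]
For $x\in[0,1]^n$, choose an integer $k\in\{1,\ldots,n\}$ with
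$k-1\leq\|x\|_1\leq k$. Extend $x$ to a $k$-feasible vector $\hat x$ by setting
$\hat x_0=k-\|x\|_1$, and let
\[
 R(x)=\Par_k(\hat x)\setminus\{0\}.
\]
\end{definition}

When $\|x\|_1$ is an integer, there may be two choices of $k$. Under one the
dummy is never selected, and under the other it is always selected. Both give
$R(x)=\Par_{\|x\|_1}(x)$, so $R$ is well defined. In every case,
\begin{equation}
 |R(x)|\in\bigl\{\lfloor\|x\|_1\rfloor,\lceil\|x\|_1\rceil\bigr\}.
 \label{eq:cardinality}
\end{equation}

\section{Approximation by Pareto rounding}
\label{sec:algorithm}

This section proves the following guarantees.

\begin{theorem}[Pareto approximation]
\label{thm:main}
Pareto rounding has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $x,x'\in[0,1]^n$, we have
$\E|R(x)\sd R(x')|\leq3\|x-x'\|_1$. If $\|x\|_1=\|x'\|_1$, the factor $3$ can be
replaced by $2$.
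\item If $a,b$ are integers, $x\in\mathcal P(a,b)$, and $\varphi$ is an affine
function that is nonnegative on $\mathcal P(a,b)$, then
$\E[\varphi(\one_{R(x)})]\leq2\varphi(x)$.
\end{enumerate}
Consequently, a randomized algorithm finds, in expected polynomial time, a
feasible labeling of expected cost at most $3\,\LP$. If $a_v=b_v=k$ for every
$v$, its expected cost is at most $2\,\LP$.
\end{theorem}

Everything rests on the bound
$\partial\Pr[i\in\Par_k(x)]/\partial x_i\leq1$ at $k$-feasible vectors. We first
prove the covariance inequality that it requires.

\subsection{Deleting one label from a Bernoulli sum}

\begin{lemma}
\label{lem:covariance}
Let $k\geq1$ be an integer, let $p\in(0,1)$, and let $x\in(0,1)^G$ satisfy
$\sum_{j\in G}x_j=k-p$. Let $(X_j)_{j\in G}$ be independent Bernoulli variables
with means $x_j$, and put
\[
 g_j=x_j(1-x_j),
 \qquad
 r_j=\Pr\Bigl[\sum_{l\in G\setminus\{j\}}X_l=k-1\Bigr].
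\]
For every nondecreasing $\Lambda:[0,1)\to\R$,
\[
 p\Lambda(0)+\sum_{j\in G}g_j\Lambda(x_j)\geq0
 \quad\Longrightarrow\quad
 \sum_{j\in G}g_jr_j\Lambda(x_j)\geq0.
\]
\end{lemma}

If $r_j$ increased with $x_j$, this would follow from Chebyshev's sum inequality.
That monotonicity can fail, but it holds among the smaller values of $r_j$, and
these turn out to suffice.

\begin{proof}
Let $P=\Pr[\sum_{j\in G}X_j=k]$.

\paragraph{Monotonicity below $P$.}
We claim that
\begin{equation}
 r_j<P\ \text{ and }\ x_l\leq x_j
 \quad\Longrightarrow\quad r_l\leq r_j.
 \label{eq:partial-monotonicity}
\end{equation}
Take $l\neq j$, and let $u_t$ be the probability that the variables indexed by
$G\setminus\{j,l\}$ sum to $t$. Then
\[
 r_j=(1-x_l)u_{k-1}+x_lu_{k-2},
 \qquad
 r_j-r_l=(x_j-x_l)(u_{k-1}-u_{k-2}).
\]
Suppose that $u_{k-2}>u_{k-1}$. Newton's inequalities give
$u_{k-1}^2\geq u_{k-2}u_k$, so $u_k\leq u_{k-1}$. Conditioning on $X_j$ then gives
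\[
 P=x_jr_j+(1-x_j)\bigl((1-x_l)u_k+x_lu_{k-1}\bigr)\leq r_j,
\]
contrary to assumption. Hence $u_{k-2}\leq u_{k-1}$, which proves
\eqref{eq:partial-monotonicity}.

Now let $\theta\leq P$, and let $\phi:[0,1)\to\R$ be nondecreasing. By
\eqref{eq:partial-monotonicity}, $r_j<\theta\leq r_l$ implies $x_j<x_l$. Let
$\lambda$ be the largest of $\phi(0)$ and the values $\phi(x_j)$ with
$r_j<\theta$. Then
\begin{equation}
 \lambda\geq\phi(0)
 \qquad\text{and}\qquad
 (r_j-\theta)\bigl(\phi(x_j)-\lambda\bigr)\geq0\quad(j\in G).
 \label{eq:single-crossing}
\end{equation}

\paragraph{A double count.}
An outcome with $k$ successes is counted $k$ times in $\sum_jx_jr_j$. This sum
therefore equals $kP$, and
\[
 \sum_{j\in G}x_j(r_j-P)=kP-(k-p)P=pP.
\]
Apply \eqref{eq:single-crossing} with $\theta=P$ and $\phi(\xi)=\xi$, multiply by
$x_j$, and sum. This gives $\sum_jx_j^2(r_j-P)\geq\lambda pP\geq0$. Subtracting
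from the preceding identity, we obtain $\sum_jg_j(r_j-P)\leq pP$. In other words,
\[
 \theta:=\frac{\sum_jg_jr_j}{p+\sum_jg_j}
 \quad\text{satisfies}\quad 0\leq\theta\leq P.
\]
We may thus apply \eqref{eq:single-crossing} again, with this $\theta$ and with
$\phi=\Lambda$. Since $\sum_jg_j(r_j-\theta)=p\theta$, multiplying by $g_j$ and
summing gives
\[
 \sum_{j\in G}g_j(r_j-\theta)\Lambda(x_j)\geq\lambda p\theta
 \geq p\theta\Lambda(0).
\]
Hence
$\sum_jg_jr_j\Lambda(x_j)\geq\theta\bigl(p\Lambda(0)+\sum_jg_j\Lambda(x_j)\bigr)\geq0$.
\end{proof}

The inequality $\sum_jx_j^2(r_j-P)\geq0$ is related to the known fact that
conditioning on the sample size spreads out inclusion probabilities
\citep{Haje81,Yu12}.

\subsection{How one coordinate changes an inclusion probability}

\begin{lemma}
\label{lem:derivative}
Let $1\leq k<|N'|$, and write $\pi_i(x)=\Pr[i\in\Par_k(x)]$ for
$x\in(0,1)^{N'}$. The derivative $\partial\pi_i/\partial x_i$ is nonnegative and
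continuous on $(0,1)^{N'}$. At every $k$-feasible vector,
\[
 \frac{\partial\pi_i}{\partial x_i}\leq1.
\]
\end{lemma}

\begin{proof}
Put $G=N'\setminus\{i\}$, $p=x_i$, and $q=1-p$, so that $D_i(z)=q+pz$. Write
$g_j=x_j(1-x_j)$ for $j\in N'$.

\paragraph{Conditioning on the other labels.}
Let $Z$ be the $k$th smallest ranking variable in $G$. Label $i$ is selected
when $Q_i<Z$, and $Z$ does not depend on $x_i$. By \eqref{eq:cdf},
\begin{equation}
 \pi_i=\E\left[\frac{pZ}{D_i(Z)}\right],
 \qquad
 \frac{\partial\pi_i}{\partial x_i}=\E\left[\frac{Z}{D_i(Z)^2}\right].
 \label{eq:derivative}
\end{equation}
The last integrand lies between $0$ and $1/(4pq)$, and for fixed random numbers
it is continuous in $x$. Dominated convergence justifies the differentiation
and proves continuity. From now on, $x$ is $k$-feasible.

Using $p^2+q^2=1-2pq$, we have $D_i(z)^2-z=q^2(1-z)+p^2z(z-1)$. Therefore
\begin{equation}
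 1-\frac{\partial\pi_i}{\partial x_i}
 =q^2\,\E\left[\frac{1-Z}{D_i(Z)^2}\right]
 +p^2\,\E\left[\frac{Z(Z-1)}{D_i(Z)^2}\right].
 \label{eq:two-terms}
\end{equation}
The two expectations are exchanged by complementation. Indeed, replace every
$x_j$ by $1-x_j$, every $U_j$ by $1-U_j$, and $k$ by $|N'|-k$. The new vector is
feasible, and every ranking variable is inverted. The $(|N'|-k)$th largest of the
$|N'|-1$ original variables in $G$ is their $k$th smallest. Thus $Z$ becomes
$1/Z$, and $D_i(Z)$ becomes $D_i(Z)/Z$. The first expectation becomes the second.
It is therefore enough to show that the first is always nonnegative.

\paragraph{Isolating the covariance.}
Define $r_j$ as in Lemma~\ref{lem:covariance}. By \eqref{eq:cdf}, $Q_j$ has
density $g_j/D_j(z)^2$. The probability that exactly $k-1$ labels of
$G\setminus\{j\}$ have ranking variable at most $z$ is
$r_jz^{k-1}/\prod_{l\in G\setminus\{j\}}D_l(z)$. Hence $Z$ has density
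\[
 \frac{z^{k-1}}{\prod_{l\in G}D_l(z)}\sum_{j\in G}\frac{g_jr_j}{D_j(z)}.
\]
For $z>0$ and $\xi\in[0,1)$, put
\[
 \omega(z)=\frac{z^{k-1}}{D_i(z)^2\prod_{l\in G}D_l(z)},
 \qquad
 \Lambda(\xi)=\int_0^\infty\frac{1-z}{1-\xi+\xi z}\,\omega(z)\,dz.
\]
Since $|G|\geq k$, we have $\omega(z)=O(z^{-3})$ at infinity, so the integral
converges. The $\xi$-derivative of the fraction inside it is
$(1-z)^2/(1-\xi+\xi z)^2$, so $\Lambda$ is nondecreasing. The density formula gives
\begin{equation}
 \E\left[\frac{1-Z}{D_i(Z)^2}\right]=\sum_{j\in G}g_jr_j\Lambda(x_j).
 \label{eq:covariance-form}
\end{equation}
By Lemma~\ref{lem:covariance}, it remains to prove
\begin{equation}
 p\Lambda(0)+\sum_{j\in G}g_j\Lambda(x_j)\geq0.
 \label{eq:mean-condition}
\end{equation}
This is clear if $\Lambda(0)\geq0$, so assume that $\Lambda(0)<0$.

\paragraph{Using feasibility.}
Consider
\[
 \Psi(z)=\frac{z^k}{\prod_{j\in N'}D_j(z)}=zD_i(z)\,\omega(z).
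\]
It vanishes at zero and at infinity. Since $k=\sum_{j\in N'}x_j$,
\[
 \frac{z\Psi'(z)}{\Psi(z)}
 =\sum_{j\in N'}\left(x_j-\frac{x_jz}{D_j(z)}\right)
 =\sum_{j\in N'}g_j\,\frac{1-z}{D_j(z)}.
\]
Separating the term $j=i$ and integrating $\Psi'$ yields
\[
 0=pq\Lambda(0)+q\sum_{j\in G}g_j\Lambda(x_j)
 +p\sum_{j\in G}g_j\int_0^\infty\frac{z(1-z)}{D_j(z)}\,\omega(z)\,dz.
\]
Each remaining integral is at most $\Lambda(0)$, because
\[
 (1-z)-\frac{z(1-z)}{D_j(z)}=\frac{(1-x_j)(1-z)^2}{D_j(z)}\geq0.
\]
These integrals are thus negative, and the first two terms have a positive sum.
Dividing that sum by $q$ gives \eqref{eq:mean-condition}.
\end{proof}

For example, take $k=1$ and $x=(1/2,1/2)$. Then $Z=U_2/(1-U_2)$, and
\eqref{eq:derivative} gives $\partial\pi_1/\partial x_1=4\E[U_2(1-U_2)]=2/3$. By
symmetry, $\pi_1$ grows at rate $4/3$ in the feasible direction $(1,-1)$. So the
marginals are indeed inexact.

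\subsection{Proof of Theorem~\ref{thm:main}}

We integrate Lemma~\ref{lem:derivative} along a segment of feasible vectors. A
short step along the segment can be taken one coordinate at a time. The
intermediate points are infeasible, but they are close enough for the derivative
bound to hold up to a vanishing error.

\begin{lemma}
\label{lem:path}
Let $x,x'\in[0,1]^{N'}$ be $k$-feasible, and let $J\subseteq N'$. Put $\nu_i=2$ if
$i\in J$ and $|J|\geq2$, and put $\nu_i=1$ otherwise. Then
\[
 \E\bigl|\bigl(\Par_k(x)\sd\Par_k(x')\bigr)\cap J\bigr|
 \leq\sum_{i\in N'}\nu_i\,|x_i-x'_i|.
\]
\end{lemma}

\begin{proof}
Let $x(t)=(1-t)x+tx'$. A label with $x_i=x'_i\in\{0,1\}$ has the same status
along the whole segment. Delete such labels, and lower $k$ by the number of
deleted ones. If no labels remain, there is nothing to prove. Otherwise
$x(t)\in(0,1)^{N'}$ for $0<t<1$, and $1\leq k<|N'|$.

Fix $0<t_0<t_1<1$ and $\eta>0$. By Lemma~\ref{lem:derivative} and compactness, all
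the derivatives $\partial\pi_i/\partial x_i$ are at most $1+\eta$ in a
neighborhood of $\{x(t):t_0\leq t\leq t_1\}$. Subdivide this piece so finely that
the coordinate box spanned by any two consecutive points lies in that
neighborhood. Move between consecutive points one coordinate at a time, keeping
the sample size $k$.

Consider a move that changes coordinate $i$ by $\Delta$. It changes only $Q_i$,
and does so monotonically. The sample changes exactly when the membership of $i$
changes. The probability of this event is the absolute change in $\pi_i$, which
is at most $(1+\eta)|\Delta|$. On this event, $i$ is exchanged with one other
label, so at most $\nu_i$ labels of $J$ are affected. Sum over the moves and let
$\eta\to0$. This proves the stated bound for the samples at $x(t_0)$ and $x(t_1)$.

Finally, the ranking variables are continuous in $t$ as functions into
$[0,\infty]$. At a feasible vector there is almost surely no tie at the boundary
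of the sample. Thus, almost surely, $\Par_k(x(t))$ equals $\Par_k(x)$ for $t$ near
$0$ and equals $\Par_k(x')$ for $t$ near $1$. Bounded convergence completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), suppose first that $\|x\|_1$ and $\|x'\|_1$ lie in a common interval
$[k-1,k]$. Lemma~\ref{lem:path}, applied to $\hat x$ and $\hat x'$ with $J=N$,
gives
\[
 \E|R(x)\sd R(x')|\leq2\|x-x'\|_1+\bigl|\|x\|_1-\|x'\|_1\bigr|.
\]
This is at most $3\|x-x'\|_1$, and the last term vanishes when the totals agree.
In general, cut the segment from $x$ to $x'$ wherever the total is an integer,
and add the bounds for the pieces.

For (ii), we first show that every $i\in N\cup\{0\}$ satisfies
\begin{equation}
 \Pr[i\in\Par_k(\hat x)]\leq2\hat x_i,
 \qquad
 \Pr[i\notin\Par_k(\hat x)]\leq2(1-\hat x_i).
 \label{eq:marginals}
\end{equation}
Since $k\leq n$, we can move all the mass of coordinate $i$ to the other $n$
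coordinates. The result is a $k$-feasible vector at distance $2\hat x_i$ from
$\hat x$, at which $i$ is never selected. Lemma~\ref{lem:path} with $J=\{i\}$ gives
the first inequality. Since $k\geq1$, we can likewise raise coordinate $i$ to one,
which gives the second.

By Farkas' lemma, $\varphi$ is a nonnegative combination of the affine functions
\[
 1,\qquad x_i,\qquad 1-x_i,\qquad b-\sum_ix_i,\qquad \sum_ix_i-a.
\]
It suffices to prove (ii) for these. The constant is trivial, and
\eqref{eq:marginals} covers $x_i$ and $1-x_i$. The last two functions are
preserved exactly when $\|x\|_1$ is an integer. Otherwise $a\leq k-1$ and
$k\leq b$, and \eqref{eq:marginals} for the dummy gives
\begin{align*}
 b-\E|R(x)|&\leq(b-k)+2\hat x_0\leq2\bigl(b-\|x\|_1\bigr),\\
 \E|R(x)|-a&\leq(k-1-a)+2(1-\hat x_0)\leq2\bigl(\|x\|_1-a\bigr).
\end{align*}

Now solve \eqref{eq:lp} and output $S_v=R(x^v)$ for every $v$. The labeling is
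feasible by \eqref{eq:cardinality}. The function $c_v\cdot x-c_v^*$ is nonnegative
on $\mathcal P(a_v,b_v)$, so (ii) bounds the expected assignment cost by twice its
fractional value. Part (i) bounds the expected separation cost by three times its
fractional value, or twice when all totals equal $k$. The algorithm only compares
ranking variables. Each comparison needs a constant expected number of binary
digits of the $U_j$, which can be generated on demand.
\end{proof}

\section{Limits of approximation}
\label{sec:limits}

Theorem~\ref{thm:main} loses an extra unit when set sizes vary. We now show that
this loss belongs to the problem.

\begin{theorem}[Matching lower bounds]
\label{thm:hardness}
The integrality gap of \eqref{eq:lp} is $3$. Under the Unique Games Conjecture,
the following hold for every $\varepsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item Metric multi-labeling is NP-hard to approximate within $3-\varepsilon$, even
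with a constant number of labels and with $a_v=1$ for all $v$, or $a_v=0$ for all
$v$.
\item For every fixed $k\geq1$, the case $a_v=b_v=k$ is NP-hard to approximate
within $2-\varepsilon$.
\end{enumerate}
\end{theorem}

Part (ii) is essentially known \citep{KT02,MNRS08}; the new statement is (i).

It is convenient to work with \emph{list instances}. Here each object $v$ has a
family $\mathcal F_v$ of \emph{permitted} sets, and only the separation cost is
charged. A \emph{local solution} consists of a distribution $\mu_v$ on
$\mathcal F_v$ for each object and a coupling $\mu_e$ of $\mu_v$ and $\mu_{v'}$
for each edge $e=\{v,v'\}$. Its cost is
$\sum_es_e\,\E_{(S,S')\sim\mu_e}|S\sd S'|$. This is the earthmover relaxation,
which is at least as strong as \eqref{eq:lp}. The reduction needs a gap for this
stronger relaxation.

\subsection{A slowly growing set}

Fix an integer $m\geq2$, and put
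\[
 k=m^8,\qquad L=m^2,\qquad t_0=km,\qquad t_1=(k+L)m,\qquad n=2t_1.
\]
The objects of the \emph{chain instance} are the sets $T\subseteq N$ with
$t_0\leq|T|\leq t_1$. A set $S$ is permitted for $T$ if $S\subseteq T$ and
\[
 |S|=k\ \text{ when }|T|=t_0,\qquad
 |S|=k+L\ \text{ when }|T|=t_1,\qquad
 |S|\leq k+L\ \text{ otherwise}.
\]
Let $y_1,\ldots,y_n$ be a uniformly random ordering of $N$, and let
$T_t=\{y_1,\ldots,y_t\}$. Join each $T$ to each object $T\cup\{y\}$ with
$y\notin T$. The weight of this edge is the probability that the chain
$T_{t_0}\subset\cdots\subset T_{t_1}$ uses it. The chain has $m^3$ steps. The cost
of a labeling is the expected number of label changes along it.

\begin{lemma}
\label{lem:local}
The chain instance has a local solution that uses only nonempty sets, has
rational probabilities, and costs at most $m^2+7m$.
\end{lemma}

\begin{proof}
Let $W$ be uniform on $\{0,\ldots,m^2-1\}$. Put $K_{t_0}=k$, $K_{t_1}=k+L$, and
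\[
 K_t=\left\lfloor\frac{t-W}{m}\right\rfloor\qquad(t_0<t<t_1).
\]
Always $1\leq K_t\leq t/m\leq k+L$. For $|T|=t$, let $\mu_T$ draw $K_t$ and then a
uniform subset of $T$ of that size.

Consider an edge from $T$ to $T\cup\{y\}$, with $|T|=t$. Let
$S'\sim\mu_{T\cup\{y\}}$ and $K'=|S'\setminus\{y\}|$. Given $K'$ and the membership
of $y$, the set $S'\setminus\{y\}$ is a uniform $K'$-subset of $T$. Couple $K_t$ and
$K'$ through their quantiles, and take both subsets of $T$ as initial segments of
one random ordering. The expected distance under this coupling is
\begin{equation}
 \Pr[y\in S']+\E|K'-K_t|
 \leq\frac1m+\sum_j\bigl|\Pr[K'\geq j]-\Pr[K_t\geq j]\bigr|.
 \label{eq:local-edge}
\end{equation}
In the first and last steps, $|K'-K_t|\leq m+1$, so each costs at most $m+2$.

For any other step, write $d=t+1-jm$. Given $K_{t+1}=j$, the label $y$ is selected
with probability $j/(t+1)$. Hence
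\[
 \Pr[K'\geq j]-\Pr[K_t\geq j]
 =\Pr[W=d]-\frac{j}{t+1}\Pr[d-m<W\leq d].
\]
This vanishes unless $0\leq d\leq m^2+m-2$. For at most $m$ values of $j$ we have
$m-1\leq d\leq m^2-1$, and then the difference equals
\[
 \frac1{m^2}\left(1-\frac{jm}{t+1}\right)=\frac{d}{m^2(t+1)}\in[0,m^{-3}].
\]
At most two values of $j$ remain. For each of them, both terms of the difference
lie in $[0,m^{-2}]$. Thus \eqref{eq:local-edge} is at most $1/m+3/m^2$. The total
cost is at most $m^2+3m+2(m+2)\leq m^2+7m$.
\end{proof}

The local solution enlarges its set almost exactly when the new label enters.
A single labeling cannot do this. The next proof shows that the chance of a new
label entering barely depends on the current set $T$. It is a finite analogue of
a variance calculation for Poisson hulls \citep{LM22}.

\begin{lemma}
\label{lem:integral}
Every permitted labeling of the chain instance costs at least $3m^2-25m$.
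\end{lemma}

\begin{proof}
Let $A(T)$ be the set assigned to $T$, and write $A_t=A(T_t)$. Put
$C_t=\E|A_t\sd A_{t+1}|$ and $C=\sum_tC_t$, where $t$ ranges over
$t_0,\ldots,t_1-1$. We may assume that $C\leq3L$. Since $|A_{t_1}|=k+L$, it
follows that
\begin{equation}
 \E|A_t|\geq k-2L\qquad(t_0\leq t\leq t_1).
 \label{eq:size-lower}
\end{equation}

\paragraph{Two reasons to add a label.}
Let
\[
 I_t=\one\{y_{t+1}\in A_{t+1}\},\qquad
 Y_t=\max\{|A_t|-k,0\}\in[0,L].
\]
If $I_t=1$, the step adds at least one label, since $y_{t+1}\notin A_t$. If
$I_t=0$, it adds at least $Y_{t+1}-Y_t$ labels. Thus
\[
 |A_{t+1}\setminus A_t|\geq I_t+(Y_{t+1}-Y_t)-I_t(Y_{t+1}-Y_t).
\]
Given $T_{t+1}$, the label $y_{t+1}$ is uniform in $T_{t+1}$. Hence
$\E I_t=\E|A_{t+1}|/(t+1)$, and \eqref{eq:size-lower} gives
\[
 \sum_t\E I_t\geq\frac{m^3(k-2L)}{(k+L)m}=L-\frac{3L^2}{k+L}\geq L-1.
\]
The increments of $Y_t$ sum to $L$. Over the whole chain, additions exceed
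removals by exactly $L$. Writing $J_t=\E[I_t(Y_{t+1}-Y_t)]$, we conclude that
\begin{equation}
 C=2\sum_t\E|A_{t+1}\setminus A_t|-L\geq3L-2-2\sum_tJ_t.
 \label{eq:three-minus-overlap}
\end{equation}
It remains to bound the overlap $\sum_tJ_t$ between the two reasons.

Put $h_t=\E[I_t\mid T_t]$ and $\bar h_t=(k+L)/(t+1)\leq2/m$. Conditioning on
$T_{t+1}$ gives $\E[I_tY_{t+1}]\leq\bar h_t\,\E Y_{t+1}$. Conditioning on $T_t$
gives $\E[I_tY_t]=\E[h_tY_t]$. Therefore
\begin{equation}
 J_t\leq\bar h_t\,\E[Y_{t+1}-Y_t]+\E[(\bar h_t-h_t)Y_t]
 \leq\frac2m\,C_t+L\,\E|h_t-\bar h_t|.
 \label{eq:overlap-step}
\end{equation}

\paragraph{The entry probability is concentrated.}
Let $t\leq t_1-2$, and choose $y,y'$ independently and uniformly outside $T_t$.
Then $\E[h_t^2]$ is the probability that $y\in A(T_t\cup\{y\})$ and
$y'\in A(T_t\cup\{y'\})$. The case $y=y'$ contributes
$\E h_t/(n-t)\leq\bar h_t/(t+1)$.

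Given $y\neq y'$, we may take $(y,y')=(y_{t+1},y_{t+2})$. On the event in question,
either both labels belong to $A_{t+2}$, or one is selected before the other arrives
and is dropped afterwards. The first possibility has probability at most
\[
 \frac{(k+L)(k+L-1)}{(t+2)(t+1)}\leq\bar h_t^2.
\]
For the second, note that $y_{t+1}$ is uniform in $T_{t+1}$ even given $T_{t+1}$
and $T_{t+2}$. Hence
$\Pr[y_{t+1}\in A_{t+1}\setminus A_{t+2}]\leq C_{t+1}/(t+1)$. The same bound holds
with $y$ and $y'$ exchanged. Altogether,
\[
 \E[h_t^2]\leq\bar h_t^2+\frac{\bar h_t+2C_{t+1}}{t+1}.
\]
By \eqref{eq:size-lower}, $\E h_t\geq\bar h_t-3L/(t+1)$. Expanding the square gives
\[
 \E[(h_t-\bar h_t)^2]\leq\frac{(6L+1)\bar h_t+2C_{t+1}}{t+1}
 \leq\frac{14m+2C_{t+1}}{m^9}.
\]
The sum of these bounds over $t\leq t_1-2$ is at most
$(14m^4+6m^2)/m^9\leq16m^{-5}$. By Cauchy--Schwarz,
\[
 \sum_{t\leq t_1-2}\E|h_t-\bar h_t|\leq\sqrt{m^3\cdot16m^{-5}}=\frac4m.
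\]
Thus \eqref{eq:overlap-step} gives $\sum_{t\leq t_1-2}J_t\leq6m+4m$. For the last
step, $J_t\leq L\,\E I_t\leq2m$. Substituting in \eqref{eq:three-minus-overlap}
yields $C\geq3m^2-2-24m\geq3m^2-25m$.
\end{proof}

\subsection{From local solutions to Unique Games}

A Unique Games instance has vertex sets $\mathcal U$ and $\mathcal W$, an alphabet
$[M]$, a distribution on pairs $(u,w)\in\mathcal U\times\mathcal W$, and a
permutation $\sigma_{uw}$ of $[M]$ for each pair. An assignment $\ell$ satisfies
the pair if $\ell(w)=\sigma_{uw}(\ell(u))$. The \emph{value} is the largest
probability of satisfying a random pair. The Unique Games Conjecture
\citep{Khot02} states that, for every $\eta>0$, there is an $M$ for which it is
NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

For a finite probability space $\Omega$ and $f:\Omega^M\to[0,1]$, let
$\Stab_\rho(f)=\E[f(\xi)f(\xi')]$. Here $\xi$ has the product distribution, and
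$\xi'$ resamples each coordinate of $\xi$ independently with probability $1-\rho$.
Let $\Inf_j^{\leq d}(f)$ be the degree-$d$ influence of coordinate $j$
\citep[Chapter~8]{ODon14}. It is convex in $f$ and at most $1$, and its sum over
$j$ is at most $d$.

We use the Majority Is Stablest theorem for product spaces
\citep[Theorem~4.4]{MOO10}. For every $\Omega$, $\rho\in[0,1)$, and $\gamma>0$,
there are $d,\tau>0$, independent of $M$, such that
\[
 \max_j\Inf_j^{\leq d}(f)\leq\tau
 \quad\Longrightarrow\quad
 \Stab_\rho(f)\leq\Gamma_\rho(\E f)+\gamma.
\]
Here $\Gamma_\rho(p)$ is the probability that two $\rho$-correlated standard
Gaussians both lie below their $p$-quantile $z_p$. Plackett's identity
\citep{Plac54} gives, for $0<p<1$,
\[
 p-\Gamma_{\cos\vartheta}(p)
 =\frac1{2\pi}\int_0^\vartheta\exp\left(-\frac{z_p^2}{1+\cos\psi}\right)d\psi.
\]
On $[0,\pi/2]$ the right side is concave in $\vartheta$. It vanishes at $0$ and
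equals $p(1-p)$ at $\pi/2$. Since $\arccos\rho\geq\sqrt{2(1-\rho)}$, every $f$ with
mean $p$ and degree-$d$ influences at most $\tau$ satisfies
\begin{equation}
 p-\Stab_\rho(f)\geq\tfrac12\sqrt{1-\rho}\;p(1-p)-\gamma.
 \label{eq:noise}
\end{equation}

\begin{lemma}[After \citealp{MNRS08}]
\label{lem:reduction}
Fix a list instance with rational weights whose permitted labelings all cost at
least $\beta_2>0$, and a rational local solution of cost at most $\beta_1$. For
every $\varepsilon>0$ there is an $\eta>0$ with the following property. For each
fixed $M$, a Unique Games instance can be transformed in polynomial time into a
list instance in which every object copies the permitted family of an original
object, and
\begin{enumerate}[label=(\alph*)]
\item if the value is at least $1-\eta$, some permitted labeling costs at most
$\beta_1+\varepsilon$ and uses only sets that occur in the local solution;
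\item if the value is at most $\eta$, every permitted labeling costs at least
$\beta_2-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\sum_es_e$. Choose a rational $\delta\in(0,1)$ with
$n|V|\delta\leq\varepsilon/2$ and $2ns\delta\leq1$. Put $\rho=1-\delta^4$, and
choose $\gamma>0$ with $\delta^{-3}|V|2^n\gamma\leq\varepsilon/2$. Let $\Omega_v$ be
the support of $\mu_v$, equipped with that distribution. Choose $d,\tau$ so that
\eqref{eq:noise} holds for every $\Omega_v$. We choose $\eta$ last.

\paragraph{Construction.}
The new objects are the triples $(w,v,\xi)$ with $w\in\mathcal W$, $v\in V$, and
$\xi\in\Omega_v^M$. Such an object has permitted family $\mathcal F_v$. Define
$\xi^{uw}$ by $(\xi^{uw})_{\sigma_{uw}(j)}=\xi_j$. Draw $u$ from its marginal
distribution, and draw $w,w'$ independently from the conditional distribution
given $u$. There are two types of edges. For each type, the stated total weight is
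spread according to the distribution of the stated random pair.
\begin{itemize}
\item For each original edge $e=\{v,v'\}$, draw $(\xi,\xi')\sim\mu_e^{\otimes M}$.
Join $(w,v,\xi^{uw})$ to $(w',v',\xi'^{\,uw'})$, with total weight $s_e$.
\item For each $v\in V$, draw $\xi\sim\mu_v^{\otimes M}$, and resample each
coordinate with probability $\delta^4$ to obtain $\xi'$. Join $(w,v,\xi^{uw})$ to
$(w',v,\xi'^{\,uw'})$, with total weight $\delta^{-3}$.
\end{itemize}
Loops cost nothing and can be discarded.

\paragraph{Completeness.}
Let $\ell$ satisfy a random pair with probability at least $1-\eta$. Give
$(w,v,\xi)$ the set $\xi_{\ell(w)}$. If $(u,w)$ and $(u,w')$ are both satisfied, the
endpoints of an edge receive $\xi_{\ell(u)}$ and $\xi'_{\ell(u)}$. The total cost is
therefore at most
\[
 \beta_1+n|V|\delta+2\eta n\bigl(s+|V|\delta^{-3}\bigr),
\]
which is at most $\beta_1+\varepsilon$ for small $\eta$.

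\paragraph{Soundness.}
Fix a permitted labeling. For $S\in\mathcal F_v$, let $f_{w,v,S}(\xi)$ indicate that
$(w,v,\xi)$ receives $S$, and put
\[
 f_{u,v,S}(\xi)=\E\bigl[f_{w,v,S}(\xi^{uw})\mid u\bigr].
\]
Call $u$ \emph{bad} if $\Inf_j^{\leq d}(f_{u,v,S})>\tau$ for some $v,S,j$, and
assign such a $j$ to each bad $u$. For each $w$, list the coordinates that have
degree-$d$ influence at least $\tau/2$ in some $f_{w,v,S}$. The list has at most
$2d|V|2^n/\tau$ entries. By convexity, given a bad $u$, the list of $w$ contains
$\sigma_{uw}(j)$ with probability at least $\tau/2$. Assign each $w$ a random entry
of its list, if it has one. Since the value is at most $\eta$, we obtain
\[
 \Pr[u\text{ is bad}]\leq\frac{4d|V|2^n}{\tau^2}\,\eta.
\]

Now condition on a vertex $u$ that is not bad. Write $p_{v,S}=\E f_{u,v,S}$, so that
$\sum_Sp_{v,S}=1$. Let $S_v$ maximize $p_{v,S}$, and put $\zeta_v=1-p_{v,S_v}$. The
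endpoints of a second-type edge for $v$ receive different sets with probability
$\sum_S(p_{v,S}-\Stab_\rho(f_{u,v,S}))$. Moreover,
$\sum_Sp_{v,S}(1-p_{v,S})\geq\zeta_v$. By \eqref{eq:noise}, the second-type edges
cost at least
\[
 \frac1{2\delta}\sum_{v\in V}\zeta_v-\frac\varepsilon2.
\]
An endpoint over $v$ of a first-type edge receives $S_v$ with probability
$1-\zeta_v$. Since $(S_v)_{v\in V}$ is a permitted labeling of the original instance,
the first-type edges cost at least
\[
 \sum_{e=\{v,v'\}}s_e\bigl(|S_v\sd S_{v'}|-n\zeta_v-n\zeta_{v'}\bigr)
 \geq\beta_2-ns\sum_{v\in V}\zeta_v.
\]
Because $1/(2\delta)\geq ns$, the conditional cost is at least
$\beta_2-\varepsilon/2$. For small $\eta$, a bad $u$ has probability at most
$\varepsilon/(2\beta_2)$, and (b) follows. None of the conditions on $\eta$ involves
$M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hardness}}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
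We first express the lists of the chain instance through assignment costs. Let
$B=3m^2$, and consider an object $v$ whose permitted sets lie in $T$. Put $b_v=k$ if
$|T|=t_0$, and $b_v=k+L$ otherwise. Put $a_v=1$; the argument for $a_v=0$ is the
same. Give cost $B$ to every label outside $T$. Give the labels in $T$ cost $-B$ if
$|T|\in\{t_0,t_1\}$, and cost $0$ otherwise. Then every nonempty permitted set is
feasible and has assignment cost zero. Every feasible set that is not permitted has
assignment cost at least $B$.

By Lemma~\ref{lem:integral}, the resulting instance has optimum at least
$3m^2-25m$. The marginal vectors of the local solution in Lemma~\ref{lem:local} are
feasible for \eqref{eq:lp} and have no assignment cost. By convexity of the $\ell_1$
norm, $\LP\leq m^2+7m$. The ratio of these bounds tends to $3$. Together with
Theorem~\ref{thm:main}, this determines the integrality gap.

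For (i), apply Lemma~\ref{lem:reduction} to the chain instance with error $1$, and
encode the copied lists in the same way. Under the conjecture, it is NP-hard to
distinguish optimum at most $m^2+7m+1$ from optimum at least $3m^2-25m-1$. For a
sufficiently large constant $m$, the ratio exceeds $3-\varepsilon$.

For (ii), we use the example of \citet{KT02}. Take objects and labels $1,\ldots,r$,
join all pairs of objects with unit weight, and permit object $v$ any single label
other than $v$. No label is permitted for all objects. At least $r-1$ edges are
therefore cut, at total cost at least $2(r-1)$. The uniform distributions on the
permitted sets can be coupled at cost $2/(r-1)$ per edge, for a total of $r$. Add
$k-1$ common extra labels to every permitted set. These lists are encoded by
$a_v=b_v=k$, with cost $-2r$ on the extra labels, cost $2r$ on label $v$, and cost $0$
elsewhere. Lemma~\ref{lem:reduction} with large $r$ completes the proof.
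\end{proof}

The two gap instances also limit rounding directly, with no complexity assumption.

\begin{corollary}[Optimal stretch]
\label{cor:stretch}
Consider random maps, one for each $n$, that send every $x\in[0,1]^n$ to a subset
of its support of size $\lfloor\|x\|_1\rfloor$ or $\lceil\|x\|_1\rceil$. The smallest
stretch achievable uniformly in $n$ is $3$. For pairs of vectors with a common
integer total, it is $2$.
\end{corollary}

\begin{proof}
Pareto rounding attains both bounds. Given a map of stretch $\alpha$, apply it to
$\one_T/m$ for every object $T$ of the chain instance. This produces a permitted
labeling. Adjacent inputs are at distance $1/m$, so its expected cost is at most
$\alpha m^2$. Lemma~\ref{lem:integral} gives $\alpha\geq3-25/m$ for every $m$. For a
common integer total, the uniform vectors in the example of \citet{KT02} give
$\alpha\geq2-2/r$ in the same way.
\end{proof}

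A rounding with exact marginals selects only labels in the support. Thus the lower
bound $3$ also applies to any stretch guarantee that is uniform in $n$ and $k$ in the
correlated sampling model of \citet{NRS+26}.

\section{Conclusions}
\label{sec:conclusions}

Under the Unique Games Conjecture, metric multi-labeling has approximation
threshold $3$, and threshold $2$ when the set size is fixed. One classical sampling
rule attains both. The upper bound comes from a derivative estimate that holds
coordinate by coordinate once the rule is extended beyond its feasible inputs. The
lower bound shows that replacing a label and changing the set size cannot be charged
to the same fractional movement.

We have not determined the optimal stretch when marginals must be exact. Can the
values $2$ and $3$ in Corollary~\ref{cor:stretch} still be attained under that
requirement? Our lower bound also uses large sets. What is the approximation
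threshold when every object may receive at most two labels?

\section*{Declaration on the use of generative AI}

This manuscript, including its proofs, was produced by an AI language model. It has
not been refereed or formally verified.

\end{document}
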